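\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-2}

\begin{document}

\title{Superexponential control of counter-rotating interactions in the quantum Rabi model by phase kicks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that phase kicks can isolate either the rotating or the counter-rotating part of the quantum Rabi interaction with an error that falls faster than exponentially in the number of kicks. The result holds at every coupling strength and needs neither time reversal nor a truncation of the field mode. By a topological argument, any $M$ amplitudes that change the excitation number can be cancelled exactly with $M+1$ intervals of Rabi evolution. We use this to prove that Jaynes-Cummings or anti-Jaynes-Cummings evolution of duration $t$ can be reproduced on inputs of bounded excitation number with error $e^{-cN\ln N}$, using $N$ intervals and any interaction time $T>t$. For a resonant exchange up to a full swap this condition is sharp: the smallest possible error is of order $N^{-2}$ at $T=t$, and it is bounded away from zero for $T<t$.
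\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask how accurately the counter-rotating terms of the quantum Rabi model can be controlled with a given number of phase kicks. These terms create or destroy a photon together with an atomic excitation. At weak coupling they are far from resonance, and dropping them gives the Jaynes-Cummings (JC) model. At ultrastrong coupling they spoil the conservation of the excitation number. One may therefore wish either to remove them, or to bring them into resonance and remove the rotating terms instead, which gives the anti-JC model.

Huang and Law~\cite{HL} showed that equally spaced $\pi/2$ phase kicks can both enhance and suppress counter-rotating transitions. Their theory of enhancement is perturbative in the coupling. Their suppression, which extends the parity kicks of Ref.~\cite{VT}, leaves an amplitude error of order $1/N$ for $N$ kicks in a fixed interaction time. Later schemes use sinusoidal frequency modulation and neglect off-resonant sidebands~\cite{mod1,mod2}. Approximations of this type now have rigorous error bounds~\cite{onebound,taming}, and their corrections can be computed to any order~\cite{FM}.

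Removing the corrections is harder than computing them. A symmetric cycle gives an error $O(N^{-2})$. Higher-order kick sequences reach $O(N^{-2k})$~\cite{Zeno,KM2}, but they rest on product formulas, which need negative time steps beyond second order~\cite{Sheng,Suzuki}. With forward evolution only, Uhrig timings~\cite{Uhrig,YL,Zeno} and the necklace-splitting sequences of Kim and Marvian~\cite{KM} cancel the terms linear in the unwanted coupling to high order, but quadratic terms remain in the propagator. Polylogarithmic pulse counts have recently been obtained for gates generated by polynomials of one field quadrature, and for products of such gates~\cite{Yang}. There the free Hamiltonian is absent and the interaction time grows with the accuracy. We know of no forward-time kick scheme for JC or anti-JC evolution whose error at bounded interaction time has been shown to fall faster than $N^{-2}$.

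Here we let the kick times and angles vary, and we cancel amplitudes of the exact propagator instead of terms of an expansion. The probability of leaving the JC ground state is then at most $(\lambda T)^{2N}/N!$, where $\lambda$ is the coupling and $T$ the interaction time. If the atom and field phases can be set separately, the whole JC or anti-JC propagator on a fixed set of low-lying states is obtained to accuracy $\epsilon$ with $O[\ln(1/\epsilon)/\ln\ln(1/\epsilon)]$ kicks. The price is an arbitrarily small addition to the interaction time, and we prove that some addition is necessary. Our proofs establish that the sequences exist; they do not give the kick times in closed form.

\section{The kick scheme}

We write the Rabi Hamiltonian ($\hbar=1$) as $H_R=H_0+V_++V_-$, with
\begin{align}
H_0&=\omega_c a^\dagger a+\tfrac12\omega_0\sigma_z,\\
V_\pm&=\lambda(a\sigma_\pm+a^\dagger\sigma_\mp).
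\end{align}
Here $\sigma_+=|e\rangle\langle g|=\sigma_-^\dagger$, the coupling $\lambda$ is positive, and the frequencies are arbitrary real numbers. The rotating terms are $V_+$ and the counter-rotating terms are $V_-$. For $s=\pm$, $V_s$ conserves the charge $Q_s$, where
\begin{equation}
Q_+=a^\dagger a+|e\rangle\langle e|,\quad Q_-=a^\dagger a+|g\rangle\langle g|,
\end{equation}
while $V_{-s}$ changes $Q_s$ by two. The eigenspace $Q_s=0$ is a singlet. For $m\ge1$ the eigenspace $Q_s=m$ is a doublet, spanned by $|e,m-1\rangle,|g,m\rangle$ if $s=+$ and by $|g,m-1\rangle,|e,m\rangle$ if $s=-$. We let $\mathcal H^s_n$ be the subspace $Q_s\le n$, of dimension $2n+1$, and $\|\cdot\|_n$ the norm of an operator restricted to inputs in it. Outputs are never truncated.

A phase kick is an operator
\begin{equation}
P=\exp[-i(\alpha a^\dagger a+\beta\sigma_z+\gamma)],
\end{equation}
where $\gamma$ is an unobservable global phase. Kicks of the form $e^{-i\theta Q_s}$ will be called collective. The kick of Ref.~\cite{HL} is the case $s=+$, $\theta=\pi/2$, and as in that work the coupling does not act during a kick. A sequence with $N$ intervals is
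\begin{equation}
U=P_Ne^{-iH_R\tau_N}P_{N-1}\cdots P_1e^{-iH_R\tau_1}P_0,
\label{eq:seq}
\end{equation}
with all $\tau_j\ge0$. Its interaction time is $\sum_j\tau_j$.

We first bound how fast any sequence can create photons, in the manner of Ref.~\cite{Tong}. Parity divides the basis into two chains, $|g,0\rangle,|e,1\rangle,|g,2\rangle,\dots$ and $|e,0\rangle,|g,1\rangle,|e,2\rangle,\dots$. Let $u$ be the elapsed interaction time. Between kicks, the $m$-photon amplitude in either chain obeys
\begin{equation}
i\dot c_m=E_mc_m+\lambda(\sqrt m\,c_{m-1}+\sqrt{m+1}\,c_{m+1}),
\label{eq:chain}
\end{equation}
where $E_m$ is the eigenvalue of $H_0$. Kicks do not change $|c_m|$. For $r_m^2=\sum_{j\ge m}|c_j|^2$, Eq.~(\ref{eq:chain}) and conservation of the norm give $d(r_m^2)/du\le2\lambda\sqrt m\,r_mr_{m-1}$. If the normalized input has at most $n$ photons, then $r_m(u)\le\lambda\sqrt m\int_0^ur_{m-1}$ for $m>n$. Iterating from $r_n\le1$, we find
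\begin{equation}
r_{n+k}(T)\le\eta_{n,k}(T)\equiv\binom{n+k}{n}^{1/2}\frac{(\lambda T)^k}{\sqrt{k!}}.
\label{eq:tail}
\end{equation}
The chains are orthogonal, so the bound also holds for their superpositions. High photon numbers thus need no control. The unwanted amplitudes at low photon numbers can be removed exactly.

\medskip
\noindent\textbf{Result 1.} \emph{Fix $s=\pm$ and $T>0$.}

\emph{(a) Choose any $M$ matrix elements between eigenstates of $Q_s$ with different eigenvalues. There is a sequence of collective kicks, with $M+1$ intervals and interaction time $T$, for which all of them vanish.}

\emph{(b) For all $n\ge0$ and $k\ge1$ there are a sequence $U$ of collective kicks, with at most $(2n+1)(n+k)$ intervals and interaction time $T$, and a unitary $W$ on $\mathcal H_n^s$ commuting with $Q_s$, such that}
\begin{equation}
\|U-W\|_n\le2\eta_{n,k}(T).
\label{eq:block}
\end{equation}

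To prove (a), we label sequences by the points $z$ of the unit sphere $\mathbb S^{2M+1}\subset\mathbb C^{M+1}$. Writing $z_j=\sqrt{\tau_j/T}\,e^{i\theta_j}$, we set
\begin{equation}
U_z=\prod_{j=1}^{M+1}e^{i\theta_jQ_s}e^{-iH_R\tau_j}e^{-i\theta_jQ_s},
\label{eq:Uz}
\end{equation}
with later factors to the left. The angle $\theta_j$ is undefined at $z_j=0$, but there the $j$th factor is the identity. For any state $\psi$ the set $\{e^{-i\theta Q_s}\psi\}$ is compact, and $e^{-iH_R\tau}\to1$ uniformly on it as $\tau\to0$. Each factor, and hence $U_z$, is therefore strongly continuous on the whole sphere. A common shift of the angles gives
\begin{equation}
U_{e^{i\varphi}z}=e^{i\varphi Q_s}U_ze^{-i\varphi Q_s}.
\label{eq:cov}
\end{equation}
The chosen matrix elements $f_1,\dots,f_M$ are thus continuous functions with
\begin{equation}
f_l(e^{i\varphi}z)=e^{iw_l\varphi}f_l(z),
\label{eq:weight}
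\end{equation}
where the integer $w_l\neq0$ is the change of $Q_s$.

Any $M$ such functions on $\mathbb S^{2M+1}$ have a common zero. To see this we use Dold's form of the Borsuk-Ulam theorem~\cite{Dold}: if a continuous map $\mathbb S^d\to\mathbb S^{d'}$ commutes with free actions of a nontrivial finite group, then $d\le d'$. Take a prime $p>\max|w_l|$. The $p$th roots of unity $\zeta$ act freely on $\mathbb S^{2M+1}$ by $z\mapsto\zeta z$, and on $\mathbb S^{2M-1}$ by $(v_l)\mapsto(\zeta^{w_l}v_l)$. If $f=(f_l)$ had no zero, $f/|f|$ would map the first sphere to the second and commute with these actions. This is impossible, which proves (a).

For (b), take each of the $2n+1$ basis states of $\mathcal H_n^s$. Cancel its amplitudes to all states of its chain that have a different charge and fewer than $n+k$ photons. There are at most $M_0=(2n+1)(n+k-1)$ conditions. Let $U_<$ be the restriction of $U$ to $\mathcal H_n^s$, followed by projection onto fewer than $n+k$ photons. It maps each eigenspace of $Q_s$ in $\mathcal H_n^s$ into itself. With $\eta=\eta_{n,k}(T)$, Eq.~(\ref{eq:tail}) gives $\|U-U_<\|_n\le\eta$ and $1-\eta^2\le U_<^\dagger U_<\le1$. The polar decomposition $U_<=W|U_<|$, taken in each eigenspace, then yields $\|U-W\|_n\le\eta+\eta^2$. This proves Eq.~(\ref{eq:block}) for $\eta\le1$, and for $\eta>1$ the bound is trivial.

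Result 1 does not say what happens inside a doublet. Further conditions of the same type bring $W$ close to the evolution under
\begin{equation}
H=H_0'+V_s,\qquad H_0'=\omega_c'a^\dagger a+\tfrac12\omega_0'\sigma_z,
\label{eq:target}
\end{equation}
where the real frequencies $\omega_c'$ and $\omega_0'$ may be chosen freely.

\medskip
\noindent\textbf{Lemma.} \emph{For all $n\ge0$ and $k,R\ge1$ there are a sequence $U$, with at most $2R+(2n+1)(n+k)$ intervals and interaction time $T$, and a unitary $W$ on $\mathcal H_n^s$ commuting with $Q_s$, which satisfy Eq.~(\ref{eq:block}) and}
\begin{equation}
\|W-e^{-iHT}\|_n\le2\eta_{n,k}(T)+C(n+1)^{3/2}/R.
\label{eq:pin}
\end{equation}
\emph{The constant $C$ depends only on $\lambda$, the frequencies, and an upper bound on $T$.}
\medskip

For the proof, divide $[0,T]$ into $R$ cells $I_l=[lh,(l+1)h]$ with $h=T/R$, and put $D=H_0-H_0'$. Given $z$, let $\theta(u)$ equal $\theta_j$ during the $j$th interval, and define $\Phi(u)=e^{-i\theta(u)Q_s}e^{iDlh}$ on $I_l$. Let $U_z(u)$ be the propagator of the piecewise constant Hamiltonian $\Phi^\dagger H_R\Phi$, multiplied on the left by $e^{iDu}$. Then $U_z(T)$ has the form (\ref{eq:seq}) with at most $M+R$ intervals, and it obeys Eq.~(\ref{eq:cov}). It is again strongly continuous in $z$, because the overlap of the $j$th interval with each cell is continuous and vanishes at $z_j=0$.

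We take $M=M_0+R$ and add to the previous conditions the $R$ equations
\begin{equation}
\int_{I_l}e^{2i\theta(u)}du=0.
\label{eq:cells}
\end{equation}
Their left sides are continuous and satisfy Eq.~(\ref{eq:weight}) with weight two. A common solution therefore exists, and Eq.~(\ref{eq:block}) follows as before.

On $I_l$ the generator of $U_z(u)$ is
\begin{align}
\tilde H(u)&=H_0'+e^{iD(u-lh)}\,\tilde V(u)\,e^{-iD(u-lh)},\nonumber\\
\tilde V(u)&=V_s+\lambda\big(e^{2i\theta(u)}a^\dagger\sigma_s+\mathrm{h.c.}\big).
\end{align}
The conjugation multiplies each of $a\sigma_\pm$ and $a^\dagger\sigma_\pm$ by a phase $1+O(h)$. By Eq.~(\ref{eq:cells}), $F(u)=\int_0^u(\tilde H-H)$ is thus a combination of these four operators with coefficients $O(1/R)$, uniformly in $n$ and $k$. We now integrate by parts as in Refs.~\cite{onebound,taming}. For $\psi(u)=e^{-iHu}\psi$ with a unit vector $\psi\in\mathcal H_n^s$,
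\begin{equation}
\frac{d}{du}\big[U_z^\dagger(1-iF)\psi(u)\big]=U_z^\dagger(\tilde HF-FH)\psi(u).
\end{equation}
Since $\psi(u)$ stays in $\mathcal H_n^s$, the unbounded operators act only on vectors with at most $n+1$ photons, and the right side has norm $O[(n+1)^{3/2}/R]$. Integration gives $\|U_z(T)-e^{-iHT}\|_n\le C(n+1)^{3/2}/R$. Together with Eq.~(\ref{eq:block}), this proves Eq.~(\ref{eq:pin}).

\section{Enhancement of counter-rotating transitions}

For $s=-$ and $H_0'=0$, Eq.~(\ref{eq:target}) is the resonant anti-JC Hamiltonian, which drives $|g,0\rangle$ to $|e,1\rangle$ with the full coupling $\lambda$. In this section we show that its evolution can be produced with a superexponentially small error. The argument is the same for both signs, so we keep $s$ and $H_0'$ general. For a target duration $t>0$ and $n\ge1$, define
\begin{equation}
\epsilon_N(T)=\inf_U\|U-e^{-iHt}\|_n,
\end{equation}
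where $U$ runs over all sequences with at most $N$ intervals and interaction time at most $T$.

\medskip
\noindent\textbf{Result 2.} \emph{For every $T>t$ and all sufficiently large $N$,}
\begin{equation}
\epsilon_N(T)\le\exp\left[-\frac{N\ln N}{100(n+1)^2}\right].
\label{eq:main}
\end{equation}

The exponent does not involve the coupling, the frequencies, or the times, although the value of $N$ from which the bound holds does.

The proof uses one long sequence from the Lemma, followed by two short correcting stages. The number $R$ will be large but fixed. The error of order $1/R$ in Eq.~(\ref{eq:pin}) lies in a finite-dimensional group, and the correcting stages remove it exactly. Only the tails (\ref{eq:tail}) are left.

Let us first construct a correcting stage, for either sign $s$. Put $K=n+1$. Let $\mathcal G_s\simeq SU(2)^K$ be the group of unitaries on $\mathcal H_K^s$ that fix the singlet and act with unit determinant on each doublet. Choose an integer $L\ge2K$ and a time $\tau>0$ with $2\lambda\tau\sqrt K\le\pi/2$, and set $G_0=e^{-iV_s\tau}\in\mathcal G_s$. A unitary $G$ near $G_0$ that commutes with $Q_s$ factors as
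\begin{equation}
G=e^{i\chi(Q_s)}\hat G,\qquad\hat G\in\mathcal G_s,
\label{eq:factor}
\end{equation}
where the phases $\chi(m)$ and $\hat G-G_0$ are $O(\|G-G_0\|)$. For real vectors $x=(x_0,\dots,x_L)$ and $y=(y_0,\dots,y_L)$, each with zero sum, define
\begin{align}
B_G(x)&=\sigma_zG^L\sigma_z\,e^{-ix_L\sigma_z}G\cdots e^{-ix_1\sigma_z}G\,e^{-ix_0\sigma_z},\nonumber\\
C_G(x,y)&=B_G(x)\,e^{-i\pi\sigma_z/4}B_G(y)\,e^{i\pi\sigma_z/4}.
\label{eq:corr}
\end{align}
The operator $C_G$ consists of kicks and $4L$ copies of $G$. Hence $C_G=e^{4iL\chi(Q_s)}C_{\hat G}$, and the zero sums ensure that $C_{\hat G}\in\mathcal G_s$.

We claim that there is a $\rho>0$ with the following property. Whenever $\|G-G_0\|\le\rho$ and $S\in\mathcal G_s$ satisfies $\|S-1\|\le\rho$, the angles can be chosen so that
\begin{equation}
C_G(x,y)=e^{4iL\chi(Q_s)}S.
\label{eq:onto}
\end{equation}
The reason, familiar from the control of JC systems~\cite{MM,KZS}, is that different doublets have different Rabi frequencies. On the $m$th doublet, choose Pauli matrices $X,Y,Z$ with $Z=\sigma_z$ and $V_s=\lambda\sqrt m\,X$, and put $\phi_m=2\lambda\tau\sqrt m$. Since $\sigma_zG_0\sigma_z=G_0^{-1}$, we have $B_{G_0}(x)=\prod_jG_0^{-j}e^{-ix_jZ}G_0^j$, so that
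\begin{equation}
B_{G_0}(x)=1-i\sum_jx_j(Z\cos j\phi_m+Y\sin j\phi_m)+O(x^2).
\end{equation}
The coefficients of $Z$ and $Y$ are the real and imaginary parts of $q(e^{i\phi_m})$, where $q(\zeta)=\sum_jx_j\zeta^j$. The $2K+1$ points $1,e^{\pm i\phi_m}$ are distinct. By Lagrange interpolation, a real polynomial of degree at most $2K$ with $q(1)=0$ can take any prescribed values at the $K$ points $e^{i\phi_m}$. Thus $x$ generates $Z$ and $Y$ independently on every doublet, and in the same way $y$ generates $Z$ and $X$. The derivative of $C_{G_0}$ at $x=y=0$ is therefore onto the Lie algebra of $\mathcal G_s$. The implicit function theorem, applied to $S^{-1}C_{\hat G}(x,y)=1$, proves Eq.~(\ref{eq:onto}).

We now assemble the sequence. Apply the Lemma three times, with cutoff $K$ and common values of $k$ and $R$. This gives a unitary $W$ near $e^{-iHt}$ and unitaries $G_\pm$ near $e^{-iV_\pm\tau}$. For any $\delta>0$, all three distances are below $\delta$ once $R$ is fixed at a large value and $k$ is large enough. The three sequences are now held fixed, and only the angles in Eq.~(\ref{eq:corr}) are adjusted.

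As in Eq.~(\ref{eq:factor}), write $We^{iHt}=e^{i\mu(Q_s)}\hat W$ with $\hat W\in\mathcal G_s$, and let $\chi^\pm$ be the phases of $G_\pm$. After $W$ we apply the correcting stage of sign $s$ with $S=\Lambda_s\hat W^{-1}$, and then the stage of sign $-s$ with $S=\Lambda_{-s}$. Here $\Lambda_\pm\in\mathcal G_\pm$ is diagonal. In the $m$th doublet it multiplies the state with $m-1$ photons by $e^{i\kappa_m^\pm}$ and the state with $m$ photons by $e^{-i\kappa_m^\pm}$. An input from $\mathcal H_n^s$ is back in $\mathcal H_n^s\subset\mathcal H_K^{-s}$ when the last stage begins. The complete product on $\mathcal H_n^s$ is therefore
\begin{equation}
e^{i\xi^+(Q_+)}e^{i\xi^-(Q_-)}\Lambda_+\Lambda_-\,e^{-iHt},
\label{eq:product}
\end{equation}
where $\xi^s=\mu+4L\chi^s$ and $\xi^{-s}=4L\chi^{-s}$.

The phases $\xi^\pm$ do not depend on the adjustable angles, so $\Lambda_\pm$ can be chosen to cancel them. With $\kappa_0^\pm=0$, the prefactor in Eq.~(\ref{eq:product}) has the phase
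\begin{equation}
\xi^\pm(m)+\xi^\mp(m+1)-\kappa_m^\pm+\kappa_{m+1}^\mp,
\end{equation}
where the upper signs refer to $|g,m\rangle$ and the lower signs to $|e,m\rangle$. Setting this to zero for $m=0,\dots,K-1$ determines the $\kappa_m^\pm$ recursively. They are $O(KL\delta)$. If $\delta$ is a small enough multiple of $\rho/(KL)$, both choices of $S$ are therefore allowed in Eq.~(\ref{eq:onto}). The product (\ref{eq:product}) then equals $e^{-iHt}$ exactly on $\mathcal H_n^s$.

Finally we replace $W$ and the $8L$ copies of $G_\pm$ by their physical sequences. In the ideal product each factor receives a state in the subspace where Eq.~(\ref{eq:block}) holds for it. The physical factors are unitary, so the errors at most add. The complete sequence has interaction time $t+8L\tau$, and its number of intervals $N$ and error $\epsilon$ obey
\begin{align}
N&\le(8L+1)[2R+(2K+1)(K+k)],\label{eq:count}\\
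\epsilon&\le2(8L+1)\,\eta_{K,k}(\max\{t,\tau\}).\label{eq:err}
\end{align}
Take $L=2K$ and $\tau\le(T-t)/(8L)$. The coefficient of $k$ in Eq.~(\ref{eq:count}) is then $(16K+1)(2K+1)<42K^2$, since $K\ge2$. A large budget of $N$ intervals thus permits $k\ge N/(42K^2)$. Because $\ln\eta_{K,k}=-\frac12k\ln k+O(k)$, we obtain $\ln\epsilon\le-[1-o(1)]N\ln N/(84K^2)$, which proves Result 2.

For small $T-t$ the interpolation is ill conditioned, and $R$ may grow rapidly with $n$. An extra time $O(\sqrt K\ln K/\lambda)$ avoids this. Take $\tau=\pi/(4\lambda\sqrt K)$ and $L=\lceil8K(1+\ln2K)\rceil$, and set $\phi_{-m}=-\phi_m$. For $|m|,|m'|\le K$ we have $\pi|m-m'|/(4K)\le|\phi_m-\phi_{m'}|\le\pi$. The Gram matrix of the vectors $(e^{ij\phi_m})_{j=0}^L$ has diagonal entries $L+1$ and off-diagonal entries of modulus at most $4K/|m-m'|$. These sum to at most $L$ in each row, so all eigenvalues are at least one. The derivative of $C_{G_0}$ then has a right inverse of bounded Euclidean norm. The first two derivatives of $C_{\hat G}$ in $(x,y,\hat G)$ are bounded by polynomials in $L$, since it is a product of $O(L)$ unitaries. The contraction proof of the implicit function theorem therefore makes $1/\rho$, and with it $R$, polynomial in $K$. Since $\binom{K+k}{K}\le2^{K+k}$, it suffices to take $k=O[K+\ln(1/\epsilon)]$ in Eq.~(\ref{eq:err}). At fixed $t$, coupling and frequencies, this gives
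\begin{equation}
N\le\mathrm{poly}(n)\ln(1/\epsilon)\qquad(0<\epsilon\le\tfrac12).
\end{equation}

As an application, $|g,0\rangle$ can be carried to $|e,1\rangle$ with the error (\ref{eq:main}) in any interaction time above $\pi/(2\lambda)$. A resonant JC step of duration $\pi/(4\sqrt2\lambda)$ and one more kick then give either dressed state $(|e,1\rangle\pm|g,2\rangle)/\sqrt2$, in a total interaction time below $2.2/\lambda$. In the example of Ref.~\cite{HL}, the transfer-time formula given there corresponds to an interaction time of about $24/\lambda$, and the transfer is approximate.

\section{Suppression of counter-rotating transitions}

We now take $s=+$, so that $Q_s$ is the excitation number. Consider first the probability $p_{\rm leak}$ that this number has changed at the end of the sequence. For the inputs $|g,0\rangle$ and $|e,0\rangle$, respectively, there are sequences of collective kicks with $N$ intervals and interaction time $T$ such that
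\begin{equation}
p_{\rm leak}\le\frac{(\lambda T)^{2N}}{N!},\qquad
p_{\rm leak}\le\frac{(\lambda T)^{2N+2}}{(N+1)!}.
\label{eq:leak}
\end{equation}
These bounds hold for every $N\ge1$ and all values of the parameters. They follow from Result 1(a) and Eq.~(\ref{eq:tail}), on cancelling $c_1,\dots,c_{N-1}$ in the first case and $c_2,\dots,c_N$ in the second.

For comparison, Ref.~\cite{HL} takes $\omega_0=\omega_c$, $\lambda=0.5\,\omega_c$ and intervals of length $\pi/(18\omega_c)$, and reports a leakage from $|e,0\rangle$ that oscillates at the level of $10^{-3}$. Eighteen such intervals give $\lambda T=\pi/2$. With the same number of intervals and the same interaction time, Eq.~(\ref{eq:leak}) gives $p_{\rm leak}\le(\pi/2)^{38}/19!<3\times10^{-10}$. This figure concerns leakage alone. The evolution inside the doublets is supplied by Result 2 with $H_0'=H_0$, which restores the JC propagator, with all its phases, at any coupling strength.

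We point out that the use of a fair-division theorem in dynamical decoupling is due to Kim and Marvian~\cite{KM}, who apply necklace splitting~\cite{Alon} to time moments of the switching functions. The description of a partition by a point on a sphere is also known, from the proof of the Hobby-Rice theorem~\cite{HR,Pinkus}. In those settings the quantities cancelled are integrals, linear in the switching function. The observation used here is that Eq.~(\ref{eq:cov}) makes linearity unnecessary, so that all orders in the coupling are cancelled together. The full circle of kick angles matters as well. A $\pi/2$ kick only reverses the sign of $V_-$, and this symmetry does not constrain processes that change the excitation number by four.

The kick times in Result 1 depend on the Hamiltonian. A version that needs no knowledge of its parameters follows in the same way. Expand Eq.~(\ref{eq:Uz}) through order $T^k$ and put it in normal order. Each term is an atomic matrix unit times
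\[
(\omega_cT)^{j_1}(\omega_0T)^{j_2}(\lambda T)^{2j_3}(\lambda Ta^\dagger)^{j_4}(\lambda Ta)^{j_5},
\]
with a coefficient that is a polynomial in $z$ and $\bar z$. There are $O(k^5)$ terms, and the coefficients of those that change $Q_+$ obey Eq.~(\ref{eq:weight}). One pattern of $O(k^5)$ intervals therefore makes every number-changing amplitude between basis states $O(T^{k+1})$, for all $\lambda$, $\omega_c$ and $\omega_0$ at once.

Finally, we show that the extra time in Result 2 cannot be dispensed with. We call the target (\ref{eq:target}) resonant if $H_0'$ is constant on each doublet of $Q_s$. This covers the JC model at $\omega_0=\omega_c$ and the anti-JC model of Sec.~III.

\medskip
\noindent\textbf{Result 3.} \emph{Let $H$ be resonant, of either sign $s$, and let $0<\lambda t\le\pi/2$ and $n\ge1$. There are constants $C_1,C_2>0$ such that, for all sufficiently large $N$,}
\begin{gather}
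\epsilon_N(T)\ge2\lambda(t-T)/\pi\quad\text{for }T<t,\label{eq:below}\\
C_1N^{-2}\le\epsilon_N(t)\le C_2N^{-2}.\label{eq:at}
\end{gather}

The lower bounds come from a speed limit of the Mandelstam-Tamm type~\cite{MT}, with a correction for the finite number of kicks. Start in the zero-photon state of the first doublet, so that $c_0(0)=1$ in Eq.~(\ref{eq:chain}). Put $\vartheta(u)=\arccos|c_0(u)|$, and let $\Theta$ be its final value. Let $\Omega=|\omega_c|+|\omega_0|+2\lambda$ and $N\ge2\Omega/\lambda$. We claim that every sequence with at most $N$ intervals and interaction time at most $T$ obeys
\begin{equation}
\lambda T\ge\Theta+10^{-5}\,\Theta^5/N^2.
\label{eq:speed}
\end{equation}

We may assume $\Theta>0$. Write $r=r_2$, so that $|c_1|^2+r^2=\sin^2\vartheta$. By Eq.~(\ref{eq:chain}), $|c_0|$ changes at a rate of at most $\lambda|c_1|$. After the last zero of $\vartheta$ we therefore have, almost everywhere,
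\begin{equation}
|\dot\vartheta|\le\lambda\sqrt{1-r^2/\sin^2\vartheta}\le\lambda(1-r^2/2).
\end{equation}
Let $J$ be the final stretch of the sequence, of length $\Theta/(2\lambda)$. On $J$ we have $\vartheta\ge\Theta/2$, and hence $|c_1|+r\ge b\equiv\Theta/3$. Integration also gives
\begin{equation}
\lambda T\ge\Theta+\frac\lambda2\int_Jr^2du.
\label{eq:deficit}
\end{equation}
Population beyond the doublet thus slows the exchange.

Such population cannot be avoided between kicks. Divide $J$ into $2N$ cells of length $h=\Theta/(4\lambda N)$, so that $\Omega h\le b/2$ and $\lambda h\le1/10$. At least $N$ cells contain no kick in their interior. On such a cell, $v=e^{iE_2u}c_1$ satisfies $|\dot v|\le\Omega$, and
\begin{equation}
i\frac{d}{du}(e^{iE_2u}c_2)=\lambda(\sqrt2\,v+\sqrt3\,e^{iE_2u}c_3).
\end{equation}
Multiply by the distance $\ell(u)$ to the nearer end of the cell and integrate by parts. Since $|\dot\ell|=1$ and $\sqrt3\lambda\ell\le1$,
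\begin{equation}
\sqrt2\,\lambda\Big|\int\ell v\,du\Big|\le\int(|c_2|+|c_3|)\,du\le\sqrt2\,h\bar r,
\end{equation}
where $\bar r$ is the mean of $r$ over the cell. At some point of the cell $|v|\ge b-\bar r$, and $v$ varies by at most $\Omega h\le b/2$. Hence $|\int\ell v\,du|\ge(h^2/4)(b/2-\bar r)$, and so $\bar r\ge\lambda hb/9$. The last term of Eq.~(\ref{eq:deficit}) is then at least
\[
\frac\lambda2Nh\Big(\frac{\lambda hb}{9}\Big)^2=\frac{\Theta^5}{93312\,N^2},
\]
which proves Eq.~(\ref{eq:speed}).

The ideal final state makes an angle $\lambda t$ with the initial state. If the error is $\epsilon$, the triangle inequality for angles between states gives $\lambda t-\Theta\le\pi\epsilon/2$. Equation~(\ref{eq:below}) now follows from $\Theta\le\lambda T$. At $T=t$, either $\Theta\le\lambda t/2$ and $\epsilon\ge\lambda t/\pi$, or Eq.~(\ref{eq:speed}) gives $\pi\epsilon/2\ge10^{-5}(\lambda t/2)^5/N^2$. This proves the lower bound in Eq.~(\ref{eq:at}).

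The upper bound is attained by the symmetric form~\cite{Strang} of the cycle in Ref.~\cite{HL}. With $H_R'=e^{i\pi Q_s/2}H_Re^{-i\pi Q_s/2}=H_0+V_s-V_{-s}$, the cycle is
\begin{equation}
e^{iDh/2}e^{-iH_Rh/4}e^{-iH_R'h/2}e^{-iH_Rh/4}e^{iDh/2}.
\end{equation}
It agrees with $e^{-iHh}$ through second order in $h$. Each generator adds at most one photon, so expanding the factors from right to left bounds the remainder by $O(h^3)$ on $\mathcal H_n^s$. This subspace is invariant under $H$. Repeating the cycle $\lfloor N/3\rfloor$ times with $h=t/\lfloor N/3\rfloor$ therefore gives an error $O(N^{-2})$, which completes the proof.

Equation~(\ref{eq:at}) resembles the second-order barrier for product formulas with positive steps~\cite{Sheng,Suzuki}. That barrier concerns formulas valid for arbitrary operators, whereas Eq.~(\ref{eq:at}) also covers sequences designed for this one Hamiltonian, with arbitrary angles and times. Result 2 shows that the barrier disappears as soon as $T$ exceeds $t$.

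\section{Conclusion}

We have shown that phase kicks can enhance or suppress the counter-rotating terms of the Rabi model with error $e^{-cN\ln N}$, at any coupling strength and with an arbitrarily small excess of interaction time. For a resonant exchange up to a full swap, the best error without that excess is of order $N^{-2}$. The cancellation in Result 1(a) uses only a self-adjoint Hamiltonian and a charge with integer spectrum, so it applies equally to several atoms or modes.

The kicks can be made by switching off the coupling, as proposed in Ref.~\cite{HL}. At $\omega_0=\omega_c>0$, a pause shorter than $2\pi/\omega_c$ gives any kick $e^{-i\theta Q_+}$, and detuning the atom during the pause gives a general kick. When each kick costs a pause, the saving in kicks is also a saving in laboratory time. The total duration grows as $\ln(1/\epsilon)/\ln\ln(1/\epsilon)$ instead of as a power of $1/\epsilon$.

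Our bounds refer to the end of the sequence and assume ideal kicks without dissipation. The kick parameters solve a finite system of equations that is guaranteed to have a solution, but we have not given an efficient method of finding it. It also remains open whether the exponent $N\ln N$ is the best possible for $T>t$.

\end{document}
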